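\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\arabic*)}}

\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{quest}[subsubsection]{Question}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\sA}{\mathcal{A}}
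\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}

\title{On $K_2$-regularity and vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an affine variety of dimension $d$ in characteristic zero, Vorst's conjecture, now a theorem, says that $K_{d+1}$-regularity implies smoothness. It is an open question whether $K_2$-regularity is enough in every dimension. We prove that $K_2$-regular fibers behave like smooth ones in families. In a flat projective family over a complex curve, $K_2$-regularity is an open condition, and a $K_2$-regular fiber has the same rational cohomology as its neighbors. Likewise, every Milnor fiber of a $K_2$-regular isolated singularity is $\bbQ$-acyclic. This settles the question for all determinantal and Pfaffian singularities, in particular for Cohen--Macaulay rings of codimension two and Gorenstein rings of codimension three, and for all isolated singularities cut out of an arbitrary germ by an equation of order at least two. We also show that a $K_2$-regular complete intersection in projective space is smooth. The proofs combine trace methods with limit mixed Hodge structures. The question remains open in general.
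\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim in this paper is to detect singularities using only the algebraic $K$-groups of degree at most two. A scheme $X$ is called \textbf{$K_n$-regular} if the maps
\[
K_i(X)\longrightarrow K_i(X\times\bbA^r)
\]
are isomorphisms for all $i\le n$ and all $r\ge 0$. By Quillen's theorem a regular scheme is $K_n$-regular for every $n$. In the other direction, Vorst showed that a $K_2$-regular affine curve is regular, and conjectured that in dimension $d$ the same conclusion follows from $K_{d+1}$-regularity \cite{Vor79}. This was proved in characteristic zero by Corti\~nas--Haesemeyer--Weibel \cite{CHW08}, and over perfect fields by Kerz--Strunk--Tamme \cite{KST21}.

There is no known example which forces the bound to grow with $d$; see the introduction of \cite{HHW26}. Haesemeyer and Weibel lowered the bound for local complete intersections and asked whether that hypothesis is needed \cite[\S3]{HW25}. Shen then showed that for local complete intersections $K_2$ is always enough \cite{She25}. The strongest form of the problem is therefore the following.

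\begin{quest}\label{quest:main}
Is every $K_2$-regular affine scheme of finite type over $\bbC$ smooth?
\end{quest}

Apart from local complete intersections, the answer is known to be positive for toric varieties \cite{HHW26} and for finite quotient singularities \cite{SS26}. In each of these cases the proof rests on a good description of the Du Bois complexes of the class in question. We do not compute any Du Bois complexes. We test $X$ against its deformations, and show that $K_2$-regularity leaves no room for vanishing cycles.

\subsection{Formulation of main results}
Unless stated otherwise, schemes are separated and of finite type over $\bbC$. They are not assumed to be reduced. Our first result is global, and makes no assumption on the singular locus.

\begin{thm}\label{thm:global-intro}
Let $\pi\colon\sX\to S$ be a flat projective morphism to a smooth curve and let $0\in S$. Assume that the fiber $X_0$ is $K_2$-regular. Then:
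\begin{enumerate}
\item for $t$ close to $0$ and every $m$, the specialization map $H^m(X_0,\bbQ)\to H^m(X_t,\bbQ)$ is an isomorphism;
\item $X_t$ is $K_2$-regular for all $t$ in a Zariski neighborhood of $0$.
\end{enumerate}
\end{thm}

We say that $X$ is \textbf{$K_2$-regular at $x$} if the point $x$ has a $K_2$-regular affine open neighborhood. The local version of Theorem~\ref{thm:global-intro} is as follows.

\begin{thm}\label{thm:local-intro}
Let $f\colon Y\to T$ be a flat morphism to a smooth curve, and let $x$ be an isolated singular point of the fiber $X=f^{-1}(0)$. Assume that $X$ is $K_2$-regular at $x$. Then:
\begin{enumerate}
\item the Milnor fiber of $f$ at $x$ has the rational cohomology of a point;
\item for every point $y$ in some Zariski neighborhood of $x$ in $Y$, the fiber of $f$ through $y$ is $K_2$-regular at $y$.
\end{enumerate}
\end{thm}

Here $Y$ and the nearby fibers may be singular. From these two theorems we obtain the following cases of Question~\ref{quest:main}, together with a projective analog. Determinantal and Pfaffian singularities are understood to have the expected codimension (Definition~\ref{defn:det}).

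\begin{thm}\label{thm:vorst-intro}
Let $X$ be a $K_2$-regular scheme.
\begin{enumerate}
\item If $X$ is affine and has determinantal or Pfaffian singularities, then $X$ is smooth. This applies in particular if, locally, $X$ is Cohen--Macaulay of codimension two or Gorenstein of codimension three in a smooth variety.
\item If $x$ is an isolated singular point of $X$, then there is no presentation $\sO_{X,x}\simeq\sO_{Y,y}/(f)$ in which $Y$ is a scheme and $f\in\fm_y^2$ is a nonzerodivisor.
\item If $X$ is a complete intersection in a projective space, then $X$ is smooth.
\end{enumerate}
\end{thm}

\begin{rem}[Sharpness]
All three theorems fail with $K_1$ in place of $K_2$; the nodal cubic is a counterexample to the first assertion of each (Example~\ref{exam:node}). Part (3) of Theorem~\ref{thm:vorst-intro} does not follow from the affine case, because $K$-regularity of a projective scheme does not pass to its open subsets. In fact there are singular projective local complete intersections which are $K_n$-regular for all $n$ (Example~\ref{exam:ribbon}).
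\end{rem}

\begin{rem}[What is not proved]
We do not answer Question~\ref{quest:main} in general. Theorem~\ref{thm:local-intro} gives no information about a rigid singularity, and it does not exclude a singularity all of whose Milnor fibers are $\bbQ$-acyclic.
\end{rem}

\subsection{Trace methods and half of the Hodge diamond}
The link between $K$-regularity and Hodge theory is the cartesian square
\begin{equation}\label{eq:square}
\begin{tikzcd}
K(X)\ar{r}\ar{d} & HC^-(X/\bbQ)\ar{d}\\
KH(X)\ar{r} & L_{\cdh}HC^-(X/\bbQ)
\end{tikzcd}
\end{equation}
of \cite{Hae04,Cor06,CHSW08}. It implies that if $X$ is $K_2$-regular, then the maps
\[
H^q(X,\textstyle\bigwedge^j\bbL_X)\longrightarrow H^q(X,\DB^j_X)
\]
from derived Hodge cohomology to Du Bois cohomology are isomorphisms for $j-q\le1$. The two sides have complementary properties. The source commutes with base change in flat families. The target, for projective $X$, is a graded piece of singular cohomology. Where they agree, Hodge numbers cannot jump.

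Our main observation is that the region $j-q\le 1$ is large enough, in every dimension, to determine everything else. The half $j\le q$ of the Hodge diamond, combined with complex conjugation, shows that specialization is injective. The one additional line $j=q+1$, combined with the monodromy weight filtration, shows that it is surjective. This is why the number $2$ appears and the dimension does not.

\subsection{Relation with previous works}
The translation of $K$-regularity into a statement about differential forms is due to Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHW08,CHWW10}. It was put in the language of Du Bois complexes in \cite{HW25,She25}, and \cite{She25} also contains a criterion for projective varieties which is close to our Lemma~\ref{lem:projective-criterion}. The use of derived de Rham cohomology to map onto the Du Bois complex goes back to Bhatt \cite{Bha12}.

The first step in our proof of Theorem~\ref{thm:global-intro} is the argument of Du Bois--Jarraud \cite{DJ74}, which deduces base change from the surjectivity of a map out of singular cohomology. It was extended to $m$-Du Bois local complete intersections by Friedman--Laza \cite{FL24}, and Ning \cite{Nin26} studies deformations, local freeness and base change for strict $m$-Du Bois singularities. Those results concern forms of degree at most $m$. As $K_2$-regularity is only known to imply the strict $1$-Du Bois condition \cite{HW25}, they do not reach the middle of the Hodge diamond in large dimension. What is new here is to run the argument along a diagonal region, and to use the limit mixed Hodge structure to pass from that region to all of cohomology.

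Theorem~\ref{thm:vorst-intro}(1) contains Shen's theorem, since local complete intersections are determinantal. Our proof of that case does not use minimal exponents. Finally, Looijenga proved that smoothings of isolated singularities can be globalized \cite{Loo86}. We need the same for arbitrary one-parameter deformations, and include a proof.

\subsection{Outline}
Section~\ref{sec:examples} contains examples which mark the limits of our results. In Section~\ref{sec:prelim} we recall the criterion for $K$-regularity and set up derived de Rham cohomology in families. Theorems~\ref{thm:global-intro} and~\ref{thm:local-intro} are proved in Section~\ref{sec:specialization}, and Theorem~\ref{thm:vorst-intro} in Section~\ref{sec:apps}. The globalization result is in Appendix~\ref{app:globalization}.

\section{Examples and borderline phenomena}\label{sec:examples}

The proofs do not depend on this section. We use the complexes $C^j_X=\cone(\bigwedge^j\bbL_X\to\DB^j_X)$ and the criterion of Proposition~\ref{prop:criterion}: $X$ is $K_n$-regular if and only if $H^q(X,C^j_X)=0$ for $j-q\le n$.

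\begin{exam}[The nodal cubic]\label{exam:node}
Let $X$ be a plane cubic with one node $uv=0$. Then $C^0_X=0$, while $C^1_X$ is the one-dimensional torsion of $\Omega^1_X$, spanned by $u\,dv$ and placed in degree $-1$. For $j\ge2$ the complex $C^j_X$ is supported at the node and lies in negative degrees. So $X$ and its affine open subsets containing the node are $K_1$-regular but not $K_2$-regular.

The class $u\,dv$ accounts exactly for the vanishing cycle. The group $H^1(X,\sO_X\to\Omega^1_X)$ has dimension $2$, as it does for a smooth cubic, whereas $H^1(X,\bbC)$ has dimension $1$. The kernel of the map from the first group to the second comes from $u\,dv$.
\end{exam}

\begin{exam}[Singular projective schemes which are $K$-regular]\label{exam:ribbon}
Let $L$ be a non-torsion line bundle of degree zero on an elliptic curve $E$, and let $X=\Spec_E(\sO_E\oplus L)$ be the split square-zero extension. Then $X$ is a non-reduced local complete intersection which is $K_n$-regular for all $n$ \cite[Theorem~0.2]{CHW08}. Normal examples with quotient singularities are constructed in \cite[Theorem~1.2]{SS26}. Thus Theorem~\ref{thm:global-intro} does apply to singular fibers.
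\end{exam}

\begin{exam}[An acyclic Milnor fiber]\label{exam:quartic}
The cone over the rational normal quartic is a hyperplane section of the cone over the Veronese surface. The Milnor fiber of this smoothing is the complement of a conic in $\bbP^2$, which is $\bbQ$-acyclic. So this smoothing alone does not detect the singularity. The same cone is determinantal, being defined by the $2\times2$ minors of a $2\times4$ matrix. The proof of Theorem~\ref{thm:vorst-intro}(1) detects it by deforming that matrix.
\end{exam}

\section{Preliminaries}\label{sec:prelim}

\subsection{A criterion for $K$-regularity}
In this subsection $k$ is any field of characteristic zero and $X$ is a separated $k$-scheme of finite type. We write $\DB^j_X$ for the $j$-th \textbf{Du Bois complex} of $X$ over $k$. It is the derived pushforward of $\Omega^j_{/k}$ from the cdh site, and it can be computed on a hyperresolution of $X_{\mathrm{red}}$ (see \cite{DB81} and \cite[\S2]{She25}). Put
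\[
C^j_X:=\cone\bigl(\textstyle\bigwedge^j\bbL_{X/k}\to\DB^j_X\bigr).
\]
The cohomology sheaves of $C^j_X$ are coherent, are supported on $\Sing X$, and vanish in degrees greater than $\dim X$. The formation of $C^j_X$ commutes with \'etale maps and with extensions of $k$, and
\begin{equation}\label{eq:kunneth}
C^j_{X\times\bbA^r}\simeq\bigoplus_{a} C^{j-a}_X\boxtimes\Omega^a_{\bbA^r}.
\end{equation}

The next statement is due to the authors of \cite{CHW08,CHWW10}; see also \cite{She25}. We recall the argument, since we need it for schemes which are not affine.

\begin{prop}\label{prop:criterion}
$X$ is $K_n$-regular if and only if $H^q(X,C^j_X)=0$ whenever $j-q\le n$.
\end{prop}

\begin{proof}
For an invariant $E$ let $F_E$ be the fiber of $E(X)\to L_{\cdh}E(X)$. Hochschild and cyclic homology are taken over $\bbQ$. By \cite{Hae04}, $F_K$ is the fiber of $K(X)\to KH(X)$. The square~\eqref{eq:square} and cdh descent for periodic cyclic homology \cite{CHSW08} give $F_K\simeq F_{HC^-}\simeq F_{HC}[1]$. The spectrum $F_{HC}$ is bounded below, because $X$ has finite Zariski and cdh cohomological dimension. The triangle $F_{HH}\to F_{HC}\to F_{HC}[2]$ then shows that $F_{HH}$ and $F_{HC}$ have the same connectivity. By the Hodge decomposition of Hochschild homology \cite[\S2]{CHW08},
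\[
F_{HH}[1]\simeq\bigoplus_j R\Gamma(X,C^j_{X/\bbQ})[j],
\]
where $C^j_{X/\bbQ}$ is defined like $C^j_X$, but with differentials over $\bbQ$.

Put $G:=\bigoplus_jR\Gamma(X,C^j_X)[j]$; it is bounded below. The transitivity triangle for $\bbQ\to k\to\sO_X$ gives each $C^j_{X/\bbQ}$ a finite filtration with graded pieces $\Omega^a_{k/\bbQ}\otimes_kC^{j-a}_X$. So $F_{HH}[1]$ maps to $G$, and the fiber of this map is built out of the complexes $\Omega^a_{k/\bbQ}\otimes_kG[a]$ with $a\ge1$. It follows that $F_{HH}[1]$ and $G$ have the same connectivity. Hence the vanishing in the statement holds if and only if $F_K$ is $(n+1)$-connective.

If $X$ is $K_n$-regular, then $F_K$ is $(n+1)$-connective, by the skeletal filtration of $KH(X)=|K(X\times\Delta^\bullet)|$ \cite{Wei89}. Conversely, if the vanishing holds for $X$, then by~\eqref{eq:kunneth} it holds for $X\times\bbA^r$. Therefore $K_i(X\times\bbA^r)\simeq KH_i(X\times\bbA^r)\simeq KH_i(X)$ for $i\le n$ and all $r$.
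\end{proof}

\begin{cor}\label{cor:local}
The following hold.
\begin{enumerate}
\item $X$ is $K_2$-regular at $x$ if and only if $\sH^q(C^j_X)_x=0$ for $j-q\le2$. This property depends only on the \'etale germ of $X$ at $x$, is unaffected by multiplying $X$ by an affine space, and implies that $X$ is reduced at $x$.
\item If $X$ is affine, or if $\Sing X$ is finite, then $X$ is $K_2$-regular if and only if it is $K_2$-regular at every point.
\item If $X$ is $K_2$-regular, then it is $K_2$-regular at every isolated singular point.
\end{enumerate}
\end{cor}

\begin{proof}
Only finitely many pairs $(j,q)$ satisfy $0\le j\le q+2$ and $q\le\dim X$, so the vanishing in (1) is an open condition on $x$. In the situation of (2) we have $H^q(X,C^j_X)=\Gamma(X,\sH^q(C^j_X))$. This gives (2) and the first assertion of (1). The rest of (1) follows from the properties of $C^j_X$ listed above and from the fact that $\sH^{-1}(C^0_X)$ is the nilradical. For (3), note that the stalk of $C^j_X$ at an isolated singular point is a direct summand of $R\Gamma(X,C^j_X)$.
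\end{proof}

\subsection{Derived de Rham cohomology in families}
From now on $k=\bbC$. Let $\pi\colon\sX\to S$ be flat and projective, where $S$ is a smooth affine curve. We use an explicit model of the derived de Rham complex, so that it can be analytified.

\begin{constr}\label{constr:dR}
Embed $\sX$ in $P=\bbP^N\times S$. Killing cycles one degree at a time produces a quasi-isomorphism $\sR\to\sO_{\sX}$ of sheaves of commutative dg $\sO_P$-algebras, where $\sR=\Sym_{\sO_P}(\bigoplus_{i\ge1}E_i[i])$ as a graded algebra and the $E_i$ are vector bundles (see \cite[\S2.6]{CK01}). Then $\Omega^j_{\sR/S}$ is a bounded above complex of vector bundles on $P$ which represents $\bigwedge^j\bbL_{\sX/S}$. For $p\ge0$ put
\[
\sA_p:=\operatorname{Tot}\bigl(\sR\to\Omega^1_{\sR/S}\to\dots\to\Omega^{p-1}_{\sR/S}\bigr),
\qquad D_p:=R\pi_*\sA_p .
\]
The differentials of $\sA_p$ are $\sO_S$-linear differential operators. Filtering by the degree of forms, we see that $D_p$ is a bounded above complex with coherent cohomology, and that by GAGA its analytification is $R\pi^{\an}_*\sA_p^{\an}$.

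As $\pi$ is flat, the fiber of $\sR$ over $t\in S$ is a resolution of $\sO_{X_t}$ of the same kind. We write
\[
A^m_p(X_t):=H^m(P_t,\sA_p|_{P_t})\simeq H^m\bigl(D_p\otimes^L_{\sO_S}\bbC(t)\bigr),
\]
where $\bbC(t)$ denotes the residue field at $t$. There are exact sequences
\begin{equation}\label{eq:uct}
0\to\sH^m(D_p)\otimes\bbC(t)\to A^m_p(X_t)\to\Tor_1^{\sO_S}(\sH^{m+1}(D_p),\bbC(t))\to0 .
\end{equation}
\end{constr}

The section $1\in\sR$ is a cocycle, and $\sA_p^{\an}$ is acyclic away from $\sX$. We therefore get a map from the constant sheaf $\bbC$ on $\sX^{\an}$ to $\sA_p^{\an}$, compatible with restriction to fibers. On the other hand, if $X=X_t$ and $\varepsilon\colon X_\bullet\to X$ is a hyperresolution, then there are filtered maps of de Rham complexes
\[
\Omega^\bullet_{\sR_t}\to\Omega^\bullet_X\to R\varepsilon_*\Omega^\bullet_{X_\bullet}=\DB^\bullet_X .
\]
They send $1$ to $1$, and on graded pieces they induce the maps $\bigwedge^j\bbL_X\to\DB^j_X$. Since $X$ is projective, the Hodge filtration of $\DB^\bullet_X$ is strict on cohomology and induces Deligne's filtration $F$ \cite{DB81}. Altogether we obtain maps
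\begin{equation}\label{eq:uc}
H^m(X_t,\bbC)\xrightarrow{\ u_t\ }A^m_p(X_t)\xrightarrow{\ c_t\ }H^m(X_t,\bbC)/F^p
\end{equation}
whose composite is the natural projection. In particular, $c_t$ is always surjective.

\begin{lem}\label{lem:projective-criterion}
The fiber $X=X_t$ is $K_2$-regular if and only if $c_t\colon A^m_p(X)\to H^m(X,\bbC)/F^p$ is bijective for all $p\ge1$ and $m\ge2p-3$.
\end{lem}

\begin{proof}
Let $B_p$ be the cone of the map $R\Gamma(P_t,\sA_p|_{P_t})\to R\Gamma(X,\DB^\bullet_X/F^p)$ which induces $c_t$. As $c_t$ is surjective in every degree, its kernel in degree $m$ is $H^{m-1}(B_p)$. So the condition in the lemma says that $H^i(B_p)=0$ for $i\ge2p-4$. Put $G_p:=R\Gamma(X,C^{p-1}_X)[1-p]$. By Proposition~\ref{prop:criterion}, $X$ is $K_2$-regular if and only if $H^i(G_p)=0$ for all $p\ge1$ and $i\ge2p-4$. We have $B_0=0$ and exact sequences
\[
H^{i-1}(B_{p-1})\to H^i(G_p)\to H^i(B_p)\to H^i(B_{p-1}).
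\]
For $i\ge2p-4$, both outer terms are in the range $\ge 2(p-1)-4$. The two conditions are thus equivalent, by induction on $p$.
\end{proof}

\subsection{Limit mixed Hodge structures}\label{ssec:limit}
Fix $0\in S$. After shrinking $S$, the groups $H^m(X_t,\bbQ)$ for $t\ne0$, with Deligne's filtrations $W$ and $F$, form an admissible variation of mixed Hodge structure. Let $H^m_\infty$ be its limit mixed Hodge structure at $0$. As a vector space it is $H^m(X_t,\bbQ)$ for $t$ near $0$. We write $M$ for its weight filtration and $N$ for the logarithm of the unipotent part of the monodromy. We will use the following standard facts; see \cite{Nav87}, \cite{Sai90,Sai00} and \cite[Chapters 11 and 14]{PS08}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For all $t\in S$, including $t=0$, the group $H^m(X_t,\bbQ)$ has weights at most $m$.
\item\label{L2} $\dim H^m_\infty/F^p=\dim H^m(X_t,\bbC)/F^p$ for all $t\neq0$ and all $p$.
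\item\label{L3} $M$ is the monodromy filtration of $N$ relative to $W$. That is, on $\gr^W_w$ it induces the monodromy filtration of $N$ centered at $w$.
\item\label{L4} The specialization map $\spe\colon H^m(X_0,\bbQ)\to H^m_\infty$ is a morphism of mixed Hodge structures, and $N\circ\spe=0$.
\end{enumerate}

\section{Specialization theorem for $K_2$-regular fibers}\label{sec:specialization}

\subsection{Proof of Theorem~\ref{thm:global-intro}}
We prove a slightly more precise statement.

\begin{thm}\label{thm:global}
Let $\pi\colon\sX\to S$ be a flat projective morphism to a smooth curve, and assume that $X_0$ is $K_2$-regular. Then $\spe\colon H^m(X_0,\bbQ)\to H^m_\infty$ is an isomorphism of mixed Hodge structures for every $m$, and $X_t$ is $K_2$-regular for all $t$ in a Zariski neighborhood of $0$.
\end{thm}

\begin{proof}
We may assume that $S$ is affine and is as in Section~\ref{ssec:limit}. The group $A^m_p(X_t)$ vanishes for $m>p-1+\dim X_t$, so only finitely many pairs $(p,m)$ with $m\ge2p-3$ contribute. Shrinking $S$ again, we may assume that the sheaves $\sH^m(D_p)$ are locally free away from $0$ for all $m\ge 2p-3$. Then~\eqref{eq:uct}, the surjectivity of $c_t$ and Lemma~\ref{lem:projective-criterion} give, for $t\ne0$ and $m\ge2p-3$,
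\begin{equation}\label{eq:chain}
\dim H^m(X_t,\bbC)/F^p\le\dim A^m_p(X_t)\le\dim A^m_p(X_0)=\dim H^m(X_0,\bbC)/F^p .
\end{equation}

Choose a small disc $\Delta$ around $0$, so that $H^m(\pi^{-1}\Delta,\bbQ)\simeq H^m(X_0,\bbQ)$ for all $m$. The map $\bbC\to\sA_p^{\an}$ induces
\[
u\colon H^m(X_0,\bbC)\simeq H^m(\pi^{-1}\Delta,\bbC)\longrightarrow\Gamma(\Delta,\sH^m(D_p)^{\an}).
\]
For $t\in\Delta$, the first map of~\eqref{eq:uct} sends the value of $u(\gamma)$ at $t$ to $u_t(\gamma|_{X_t})$.

\medskip\noindent
(Step 1) \textbf{The sheaf $\sH^m(D_p)$ is locally free for $m\ge2p-2$.}
Let $m\ge2p-3$. Since $c_0$ is bijective and $c_0u_0$ is surjective, $u_0$ is surjective. It factors through $\sH^m(D_p)\otimes\bbC(0)$, so the first map of~\eqref{eq:uct} is surjective at $t=0$. Hence $\sH^{m+1}(D_p)$ has no torsion at $0$.

\medskip\noindent
(Step 2) \textbf{Specialization is injective.}
Put $p=\lfloor m/2\rfloor+1$, so that $2p-2\le m<2p$. Let $\gamma\in H^m(X_0,\bbQ)$ satisfy $\spe(\gamma)=0$. Then $\gamma|_{X_t}=0$ for all $t\in\Delta\smallsetminus\{0\}$, so $u(\gamma)$ vanishes at all these points. By Step 1 it is a section of a vector bundle, and therefore $u(\gamma)=0$. In particular $c_0u_0(\gamma)=0$, which means that $\gamma\in F^p$. As $\gamma$ is rational, it lies in $F^p\cap\overline{F^p}$. This intersection is zero, because by~\ref{L1} all weights are less than $2p$.

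\medskip\noindent
(Step 3) \textbf{The cokernel of specialization has weights at least $m+2$.}
Now put $p=\lfloor(m+3)/2\rfloor$, so that $m\ge2p-3$ and $2p\ge m+2$. Morphisms of mixed Hodge structures are strict, so by Step 2 the map
\[
H^m(X_0,\bbC)/F^p\longrightarrow H^m_\infty/F^p
\]
is injective. By~\ref{L2} and~\eqref{eq:chain} it is bijective. Thus the cokernel $Q$ of $\spe$ satisfies $F^pQ_{\bbC}=Q_{\bbC}$. Every Hodge type $(a,b)$ occurring in $Q$ has $a\ge p$, and by Hodge symmetry also $b\ge p$. So $a+b\ge m+2$.

\medskip\noindent
(Step 4) \textbf{Specialization is surjective.}
By Step 3 and~\ref{L4},
\[
M_{m+1}H^m_\infty\subset\operatorname{im}(\spe)\subset\ker N .
\]
Let $w\le m$. Then $N$ kills $M_{w+1}\gr^W_w$. Suppose that $N$ has a Jordan block of size $l+1\ge2$ on $\gr^W_w$. By~\ref{L3} this block contains a vector of weight $w-l+2\le w+1$ which is not killed by $N$, a contradiction. So $N=0$ on $\gr^W_w$, and $M_w\gr^W_w=\gr^W_w$. By~\ref{L1} there are no other graded pieces. We conclude that $H^m_\infty=M_mH^m_\infty\subset\operatorname{im}(\spe)$.

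\medskip\noindent
(Step 5) \textbf{The other fibers are $K_2$-regular.}
We now know that $\spe$ is an isomorphism of mixed Hodge structures. By~\ref{L2}, the two ends of~\eqref{eq:chain} are equal for all $t\neq0$. So the surjection $c_t$ is bijective for $m\ge2p-3$, and Lemma~\ref{lem:projective-criterion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local-intro}}
By Corollary~\ref{cor:local}(1), $X$ is reduced at $x$. Both conclusions depend only on the \'etale germ of $f$ at $x$. By Proposition~\ref{prop:globalization} we may therefore assume that $f$ is flat and projective, and that it is smooth at every point of $X$ other than $x$. The non-smooth locus of $f$ is then proper over $T$ and has a finite fiber over $0$. After shrinking $T$, every fiber of $f$ has finite singular locus.

By Corollary~\ref{cor:local}(2), $X$ is $K_2$-regular, so Theorem~\ref{thm:global} applies. The complex of vanishing cycles of $f$ is supported at $x$. Hence the reduced cohomology of the Milnor fiber at $x$ is the cohomology of the cone of $R\Gamma(X,\bbQ)\to R\Gamma(Y_t,\bbQ)$, and this vanishes. This proves (1). The fibers over a Zariski neighborhood of $0$ are $K_2$-regular, and so by Corollary~\ref{cor:local}(2) they are $K_2$-regular at every point. This proves (2). \qed

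\section{Applications}\label{sec:apps}

\subsection{Hypersurface sections}
We use the following theorem of A'Campo \cite{AC73} (see also \cite{Tib93}): if $(Y,y)$ is any complex analytic germ and $f\in\fm_y^2$, then the Lefschetz number of the monodromy on the Milnor fiber of $f$ is zero.

\begin{thm}\label{thm:embedded}
Let $x$ be an isolated singular point of $X$. Suppose that $\sO_{X,x}\simeq\sO_{Y,y}/(f)$, where $f\in\fm_y^2$ is a nonzerodivisor. Then $X$ is not $K_2$-regular at $x$.
\end{thm}

\begin{proof}
The map $f\colon Y\to\bbA^1$ is defined and flat near $y$. If $X$ were $K_2$-regular at $x$, then the Milnor fiber would be $\bbQ$-acyclic by Theorem~\ref{thm:local-intro}, and the Lefschetz number would be $1$.
\end{proof}

Together with Corollary~\ref{cor:local}(3), this proves Theorem~\ref{thm:vorst-intro}(2). We also recover the isolated case of Shen's theorem.

\begin{cor}[\cite{She25}]\label{cor:icis}
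A scheme is not $K_2$-regular at an isolated complete intersection singularity.
\end{cor}

\begin{proof}
In a minimal embedding into a smooth germ, the ideal is generated by a regular sequence $f_1,\dots,f_e\in\fm^2$ with $e\ge1$. Take $Y=\{f_1=\dots=f_{e-1}=0\}$ and $f=f_e$.
\end{proof}

For equations of order one we have the following substitute.

\begin{prop}\label{prop:ordinary}
Let $(Y,x)$ be a germ whose projectivized tangent cone $V'$ is a smooth scheme of pure dimension $d\ge1$. Let $f\in\fm_x$ be a nonzerodivisor whose linear part cuts out a smooth divisor $V''\subset V'$. If $X=\{f=0\}$ is $K_2$-regular at $x$, then $V'$ and $V''$ have the Betti numbers of $\bbP^d$ and $\bbP^{d-1}$.
\end{prop}

\begin{proof}
The blow-up of $Y$ at $x$ is smooth along its exceptional divisor $V'$. Near $V'$, the divisor of $f$ is the sum of $V'$ and a smooth divisor which meets $V'$ transversally in $V''$. In particular $X\smallsetminus\{x\}$ is smooth near $x$. In suitable local coordinates on the blow-up, $f$ is $z_1$ or $z_1z_2$, with $V'=\{z_1=0\}$. It follows that the complex of nearby cycles restricts on $V'$ to $Rj_*\bbQ$, where $j$ is the inclusion of $U=V'\smallsetminus V''$. So the Milnor fiber has the cohomology of $U$, and $U$ is $\bbQ$-acyclic by Theorem~\ref{thm:local-intro}.

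The Gysin sequence now gives $b_0(V')=1$ and $b_i(V')=b_{i-2}(V'')$ for $i\ge1$. By the weak Lefschetz theorem, $b_{i-2}(V'')=b_{i-2}(V')$ for $i\le d$. So $V'$ has the Betti numbers of $\bbP^d$ in degrees at most $d$, and by Poincar\'e duality in all degrees. The claim for $V''$ follows.
\end{proof}

\subsection{Determinantal and Pfaffian singularities}
Let $\mathbf M$ be the affine space of $a\times b$ matrices and let $\mathbf W\subset\mathbf M$ be defined by the $r\times r$ minors, where $1\le r\le\min(a,b)$. Alternatively, let $\mathbf M$ be the space of alternating $a\times a$ matrices and let $\mathbf W$ be defined by the Pfaffians of size $2r$, where $2\le2r\le a$. Write $c$ for the codimension of $\mathbf W$.

\begin{defn}\label{defn:det}
A scheme has \textbf{determinantal} (resp.\ \textbf{Pfaffian}) \textbf{singularities} if Zariski locally it is of the form $\varphi^{-1}(\mathbf W)$, where $\varphi\colon A\to\mathbf M$ is a morphism from a smooth variety, $\varphi^{-1}(\mathbf W)$ has codimension $c$ in $A$, and $(\mathbf M,\mathbf W)$ is of the first (resp.\ second) kind.
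\end{defn}

The case $r=1$ gives local complete intersections. Cohen--Macaulay subschemes of codimension two in a smooth variety are determinantal by the Hilbert--Burch theorem, and Gorenstein subschemes of codimension three are Pfaffian by \cite{BE77}.

We recall some standard facts \cite{BV88,KL80}. The scheme $\mathbf W$ is a Cohen--Macaulay variety. For $r\ge2$ its singular locus is the next smaller rank locus, which is irreducible. Let $\mathbf W_1\subset\Sing\mathbf W$ be the dense open subset where the rank is maximal, and let $w\in\mathbf W_1$. Taking a Schur complement defines a smooth morphism $\sigma$ from a neighborhood of $w$ in $\mathbf M$ to a smaller space of matrices $E$, such that
\[
\sigma(w)=0,\qquad\ker d\sigma_w=T_w\mathbf W_1,\qquad\mathbf W=\sigma^{-1}(\mathbf W_0)\ \text{ near }w.
\]
Here $\mathbf W_0\subset E$ is the cone over a variety $V\subset\bbP(E)$, which is either a Segre variety $\bbP^\alpha\times\bbP^\beta$ with $\alpha,\beta\ge1$ or a Grassmannian $\Gr(2,n)$ with $n\ge4$.

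\begin{lem}\label{lem:cone}
The cone $\mathbf W_0$ is not $K_2$-regular at its vertex.
\end{lem}

\begin{proof}
Otherwise $\mathbf W_0$ would be $K_2$-regular by Corollary~\ref{cor:local}(2), and hence so would be any retract of it. Projecting to the upper left $2\times2$ block (resp.\ $4\times4$ block), and extending by zero, exhibits a singular quadric cone of rank $4$ (resp.\ $6$) as a retract. This contradicts Corollary~\ref{cor:icis}.
\end{proof}

\begin{lem}\label{lem:sections}
Let $V''\subset V'$ be transversal linear sections of $V$, of dimensions $d-1\ge0$ and $d$. Then at least one of them does not have the Betti numbers of a projective space.
\end{lem}

\begin{proof}
If $d=1$, then $V''$ consists of $\deg V\ge2$ points. By the weak Lefschetz theorem, $b_i(V')\ge b_i(V)$ for $i\le d$. This settles Segre varieties for $d\ge2$, since $b_2(V)=2$, and Grassmannians for $d\ge4$, since $b_4(V)=2$. In the remaining cases one of $V'$ and $V''$ is a surface in $\Gr(2,n)$, with canonical bundle $\sO(n-6)$. For $n\ge6$ it has a nonzero holomorphic $2$-form, so $b_2\ge2$. For $n=4$ it is a quadric, with $b_2=2$. For $n=5$ it is a quintic del Pezzo surface, with $b_2=5$.
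\end{proof}

We can now prove Theorem~\ref{thm:vorst-intro}(1).

\begin{thm}\label{thm:det}
A $K_2$-regular affine scheme with determinantal or Pfaffian singularities is smooth.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:local}(2) the statement is local. Suppose that $X=\varphi^{-1}(\mathbf W)\subset A$ is $K_2$-regular and singular, with $A$ affine.

\medskip\noindent
(Step 1) \textbf{We may assume that $X$ has an isolated singular point $x$.}
Let $s=\dim\Sing X$. Choose a morphism $A\to\bbA^s$ which is dominant on an $s$-dimensional component of $\Sing X$, and let $k$ be the function field of $\bbA^s$. The generic fiber $X_\eta$ is a filtered limit of affine open subsets of $X$. These are $K_2$-regular and $K$-theory is finitary, so $X_\eta$ is $K_2$-regular. Its singular locus is finite and nonempty, and it is the preimage of $\mathbf W$, of codimension $c$, in the smooth $k$-scheme $A_\eta$. By Proposition~\ref{prop:criterion}, $K_2$-regularity is preserved by base change to $\bar k$. The field $\bar k$ is isomorphic to $\bbC$, so we may replace $X$ by $X_\eta\times_k\bar k$.

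If $\varphi(x)$ is a smooth point of $\mathbf W$, then $X$ is a complete intersection at $x$, contradicting Corollary~\ref{cor:icis}. So $r\ge2$ and $\varphi(x)\in\Sing\mathbf W$. Put $e=\dim_xA$ and $d=e-c$. Since $X$ is reduced and singular at $x$, we have $d\ge1$.

\medskip\noindent
(Step 2) \textbf{We may assume that the $1$-jet of $\varphi$ at $x$ is general.}
Call a pair $(w,\ell)\in\mathbf W_1\times\Hom(T_xA,\mathbf M)$ \emph{general} if $d\sigma_w\circ\ell\colon T_xA\to E$ is either surjective, or injective with image $\Lambda$ such that $\bbP(\Lambda)$ is transversal to $V$. By Bertini's theorem, the general pairs contain a dense open subset of the irreducible variety $\Sing\mathbf W\times\Hom(T_xA,\mathbf M)$. So there are a smooth connected pointed curve $(T,0)$ and a morphism $t\mapsto(w_t,\ell_t)$ from $T$ to this variety, such that $(w_0,\ell_0)=(\varphi(x),d\varphi_x)$ and $(w_t,\ell_t)$ is general for $t\ne0$. Choose $z\colon A\to T_xA$ with $z(x)=0$ and $dz_x=\mathrm{id}$, and put
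\[
\varphi_t:=\varphi+(w_t-w_0)+(\ell_t-\ell_0)\circ z,\qquad Y:=\{(y,t)\in A\times T:\varphi_t(y)\in\mathbf W\}.
\]
The scheme $Y$ is cut out by $\dim\mathbf M$ equations in the Cohen--Macaulay scheme $A\times T\times\mathbf W$, and its fiber $X$ has the expected dimension. Hence at $(x,0)$ these equations, followed by a uniformizer of $T$, form a regular sequence, and $Y\to T$ is flat there. By Theorem~\ref{thm:local-intro}(2), for all but finitely many $t$ the fiber $\varphi_t^{-1}(\mathbf W)$ is $K_2$-regular at $x$.

We replace $\varphi$ by such a $\varphi_t$ with $t\neq0$, and put $\psi=\sigma\circ\varphi$. Near $x$ we now have $X=\psi^{-1}(\mathbf W_0)$ and $\psi(x)=0$.

\medskip\noindent
(Step 3) \textbf{The case where $d\psi_x$ is surjective.}
Here $\psi$ is smooth at $x$, so $X$ is \'etale locally the product of $\mathbf W_0$ with an affine space. By Corollary~\ref{cor:local}(1) this contradicts Lemma~\ref{lem:cone}.

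\medskip\noindent
(Step 4) \textbf{The case where $d\psi_x$ is injective but not surjective.}
Let $\Lambda$ be its image. Choose $v\in E\smallsetminus\Lambda$ such that $\bbP(\Lambda+\bbC v)$ is also transversal to $V$. This holds for general $v$: along $V\cap\bbP(\Lambda)$ it is automatic, and elsewhere it follows from generic smoothness of the projection from $\bbP(\Lambda)$. Put
\[
Y':=\{(y,\tau)\in A\times\bbA^1:\psi(y)+\tau v\in\mathbf W_0\}.
\]
As in Step 2, $\tau$ is a nonzerodivisor on $Y'$ at $(x,0)$, and $X=\{\tau=0\}$. The map $(y,\tau)\mapsto\psi(y)+\tau v$ identifies the analytic germ of $Y'$ with the intersection of $\mathbf W_0$ and a smooth germ with tangent space $\Lambda+\bbC v$. The linear parts of the equations of this smooth germ form a regular sequence in the Cohen--Macaulay graded ring $\sO(\mathbf W_0)$. Therefore the projectivized tangent cone of $Y'$ is $V'=V\cap\bbP(\Lambda+\bbC v)$, which is smooth of dimension $d$. The linear part of $\tau$ cuts out $V''=V\cap\bbP(\Lambda)$. Now Proposition~\ref{prop:ordinary} contradicts Lemma~\ref{lem:sections}.
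\end{proof}

\subsection{Projective complete intersections}
It remains to prove Theorem~\ref{thm:vorst-intro}(3).

\begin{thm}\label{thm:projective-ci}
Let $X\subset\bbP^N$ be a subscheme of codimension $c$ defined by forms $F_1,\dots,F_c$. If $X$ is $K_2$-regular, then $X$ is smooth.
\end{thm}

\begin{proof}
Decreasing $N$, we may assume that every $F_i$ has degree at least $2$. Suppose that $x\in X$ is a singular point. Let $\mathbf G$ be the vector space of tuples $(G_1,\dots,G_c)$ of forms with $\deg G_i=\deg F_i$, all vanishing to order at least $2$ at $x$. Evaluation at any point $y\neq x$ maps $\mathbf G$ onto $\bbC^c$. So by generic smoothness, for $G$ in a dense open subset of $\mathbf G$, the scheme $\{F+G=0\}$ is smooth of codimension $c$ away from $x$. Fix such a $G$.

The schemes $X_t=\{F+tG=0\}$ form a projective family which is flat near $t=0$. For general $t$, the fiber $X_t$ is a complete intersection which is smooth away from $x$. It is singular at $x$, because $F+tG$ and $F$ have the same $1$-jet there. By Theorem~\ref{thm:global} it is $K_2$-regular. This contradicts Corollaries~\ref{cor:local}(3) and~\ref{cor:icis}.
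\end{proof}

\appendix

\section{Globalizing deformations (after Looijenga)}\label{app:globalization}

For smoothings, the next proposition is proved in the appendix of \cite{Loo86}. We allow the nearby fibers to be singular.

\begin{prop}\label{prop:globalization}
Let $f\colon Y\to T$ be a flat morphism to a smooth curve, and let $x$ be an isolated singular point of $X=f^{-1}(0)$ at which $X$ is reduced. After replacing $(T,0)$ by an \'etale neighborhood, there are a flat projective morphism $\pi\colon\sX\to T$ and a point $x'\in\pi^{-1}(0)$ such that:
\begin{enumerate}
\item $\pi$ is smooth at every point of $\pi^{-1}(0)$ other than $x'$;
\item $(Y,x)$ and $(\sX,x')$ have a common \'etale neighborhood over $T$.
\end{enumerate}
\end{prop}

\begin{proof}
We will twice use the following fact \cite[18.12.1]{EGA4}. If a point of a $T$-scheme is isolated in the fiber over $0$, then after an \'etale base change it lies in an open and closed subscheme which is finite over $T$ and has no other point over $0$.

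Let $\Sigma\subset Y$ be the closed subset where $f$ is not smooth. By this fact we may assume that $Y$ and $T$ are affine, that $\Sigma$ is finite over $T$, and that $\Sigma\cap X=\{x\}$. We may also assume that $Y$ is reduced, since its Cartier divisor $X$ is reduced at $x$. Let $t$ be a function on $T$ which is a uniformizer at $0$, and put
\[
h:=t\circ f\circ\mathrm{pr}_1-t\circ\mathrm{pr}_2\in\sO(Y\times T).
\]
Near $(x,0)$, the subscheme $\{h=0\}$ is the graph of $f$, so it is isomorphic to $Y$ over $T$. Let $\overline Y$ be the closure of $Y$ in a projective space. The graph $\Gamma$ of $f|_\Sigma$ is finite over $T$, and hence closed in $\overline Y\times T$. Let $\fa$ be its ideal sheaf.

\medskip\noindent
(Step 1) \textbf{There is an $n$ such that, for all $g\in\fa^n$, the analytic germs $\{h+g=0\}$ and $\{h=0\}$ at $(x,0)$ are isomorphic over $T$.}
This is the homotopy method of Thom and Mather. Let $\sO$ be the analytic local ring of $Y\times T$ at $(x,0)$, with maximal ideal $\fm$. Let $\Theta$ be the module of its $\sO_T$-linear derivations, and put $\fb=(h)+\Theta h$. At a point of $\{h=0\}$ outside $\Gamma$, the variety $Y$ is smooth and $df\ne0$. By coherence, the zero set of $\fb$ is therefore contained in $\Gamma$, and $\fa^l\subset\fb$ for some $l$. Take $n=2l+2$. Then $g\in\fm^2\fb^2$, so $g\in\fm\fb$ and $\Theta g\subset\fm\fb$.

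Put $h_s=h+sg$ and fix $s_0\in\bbC$. By Nakayama's lemma, $h_s$ and $\Theta h_s$ generate the ideal $\fb\,\sO\{s-s_0\}$. So we can write
\[
g=\lambda h_s+\theta(h_s),\qquad\lambda\in\sO\{s-s_0\},\quad\theta\in\fm\,\Theta\{s-s_0\}.
\]
The vector field $\partial_s-\theta$ preserves the ideal $(h_s)$, is tangent to the line $\{(x,0)\}\times\bbC$, and kills functions on $T$. Its flow shows that the isomorphism class over $T$ of the germ $\{h_s=0\}$ is locally constant in $s$. Hence it is the same for $s=0$ and $s=1$.

\medskip\noindent
(Step 2) \textbf{We choose $g$ to be general.}
Let $\rho\colon\widetilde Y\to\overline Y$ be a resolution of singularities, given by blowing up an ideal $\sJ$ whose zero set lies in $\Sing\overline Y$. For $e\gg0$, the function $h$ extends to a section of $\sO(e)$ on $\overline Y\times T$, and $\fa^n(e)$ is generated by finitely many global sections. On $\overline Y\times\{0\}$ these sections have no common zero except $x$. Let $g$ be a general $\bbC$-linear combination of them, and put
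\[
\sZ:=\{h+g=0\}\subset\overline Y\times T,\qquad\widetilde\sZ:=\sZ\times_{\overline Y}\widetilde Y,\qquad x':=(x,0).
\]
By Bertini's theorem, $h+g$ cuts out a smooth divisor on $(\widetilde Y\smallsetminus\rho^{-1}(x))\times\{0\}$. So $\widetilde\sZ\to T$ is smooth at every point over $0$ which does not lie over $x'$. By Step 1, the germ $(\sZ,x')$ is analytically isomorphic to $(Y,x)$ over $T$.

\medskip\noindent
(Step 3) \textbf{We glue $\sZ$ near $x'$ to $\widetilde\sZ$ away from $x'$.}
Let $B\subset\sZ$ be the zero set of $\sJ\sO_{\sZ}$. In a punctured neighborhood of $x$, the fiber $\sZ_0$ is a smooth Cartier divisor in $Y$, so it does not meet $\Sing Y$ there. Thus $x'$ is either not in $B$ or isolated in $B_0$. After an \'etale base change we can write $B=B'\sqcup B''$, where $B'_0\subset\{x'\}$ and $x'\notin B''$.

Outside $B$, the pullback to $\sZ$ of the Rees algebra of $\sJ$ is the polynomial algebra $\sO_{\sZ}[u]$. Glue this pullback on $\sZ\smallsetminus B'$ to $\sO_{\sZ}[u]$ on $\sZ\smallsetminus B''$, and let $\sX$ be the relative $\operatorname{Proj}$ of the resulting graded algebra. Then $\sX$ is projective over $T$. It agrees with $\sZ$ over $\sZ\smallsetminus B''$ and with $\widetilde\sZ$ over $\sZ\smallsetminus B'$. By Step 2 it satisfies (1), and it is flat at $x'$. Being proper and flat along the fiber over $0$, it becomes flat after shrinking $T$. Finally, (2) follows from the analytic isomorphism of Step 2 by Artin approximation \cite[Corollary~2.6]{Art69}.
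\end{proof}

\end{document}
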